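# Surface bundles of signature four from a single relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a relation of four commutators in the mapping class group of the genus three surface with one boundary component. One cut-and-paste operation then gives a symplectic $\Sigma_g$-bundle over $\Sigma_h$ of signature $4$ whenever $h\ge2$ and $g\ge 3\lceil 3/(h-1)\rceil$. This is a short proof of the geography theorem of Baykur and Korkmaz. It also settles ten of the eighteen cases they left open.

## 1. Introduction

Let $\Sigma_g$ be the closed oriented surface of genus $g$. For which $(g,h)$ is there a $\Sigma_g$-bundle over $\Sigma_h$ with positive signature?

**Known results.** The first examples are due to Kodaira [Ko] and Atiyah [A]. Meyer [Me] showed that $g\ge3$ and $h\ge2$ are necessary, and Hamenstädt's inequality [H] excludes $(3,2)$. Endo, Korkmaz, Kotschick, Ozbagci and Stipsicz [EKKOS] realized all pairs with $g\ge3$, $h\ge9$. Bryan and Donagi [BD] found the first examples with $h=2$. After improvements by Lee [L] and Monden [Mo], the best result known to me is the following.

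**Theorem (Baykur–Korkmaz [BK]).** *There is a symplectic $\Sigma_g$-bundle over $\Sigma_h$ with positive signature for $g\ge15$, $h=2$; for $g\ge9$, $h=3$; for $g\ge4$, $h=4$; and for $g\ge3$, $h\ge5$.*

We prove a stronger statement.

**Theorem 1.** *There is a symplectic $\Sigma_g$-bundle over $\Sigma_h$ with signature $4$ for*
$$g\ge9,\ h=2;\qquad g\ge6,\ h=3;\qquad g\ge3,\ h\ge4 .$$

The new pairs are $(3,4)$, the pairs $(g,3)$ with $6\le g\le8$, and the pairs $(g,2)$ with $9\le g\le14$.

**What is simpler.** The only earlier proof I know is the one in [BK]. It builds three separate examples, with $(g,h)=(3,5)$, $(5,4)$ and $(4,4)$. These require commutator computations in genera $2$, $3$ and $5$, the four-holed and eight-holed torus relations, and a holomorphic fibration of Catanese, Corvaja and Zannier. Base genera $2$ and $3$ are then reached by further commutator computations, adapted from Tsuboi and Burago–Ivanov–Polterovich.

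Here there is one example, with $(g,h)=(3,4)$. We write a multitwist $W$ as one commutator using the chain relation (§3), and as three commutators using the lantern relation (§4). Comparing the two expressions gives a bundle of signature $4$ (§5). Summing with a product along a multisection gives all of Theorem 1 (§6).

No result of [BK] is used. We use textbook facts about Dehn twists [FM], Novikov additivity, Thurston's symplectic form, and the Meyer–Endo–Nagami signature formula stated in §5.

**Borrowed ideas.** Forming a commutator from a multitwist and a conjugate of its inverse is a standard device; see [KO, EKKOS]. Powers of the lantern relation are used in this way in [BKM, Mo, BK], and our two adjacent lanterns are those of [BK, Lemma 6]. The construction in §6 extends the section sum of [BDS, EKKOS] to multisections. Like [BK, Theorem 4], it permutes copies of the fiber cyclically.

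## 2. Notation

A simple closed curve and the right-handed Dehn twist about it are denoted by the same letter. We write $[p,q]=pqp^{-1}q^{-1}$. Mapping classes preserve orientation and fix the boundary pointwise.

For $i=1,2$, let $P_i$ be a four-holed sphere with boundary curves $a,b,c,d_i$. Glue $P_1$ to $P_2$ along $a,b,c$, and attach one pair of pants along $d_1$ and $d_2$. The result is an oriented surface $S$ of genus three with one boundary component. Let $\widehat S$ be $S$ capped with a disc.

The lantern relation [FM, Proposition 5.1] gives curves $x_i,y_i,z_i\subset P_i$ with
$$x_iy_iz_i=abc\,d_i. \tag{1}$$
Here $x_i$ cuts off the holes $a,b$, the curve $y_i$ cuts off $b,c$, and $z_i$ cuts off $a,c$. This labeling is possible on both $P_i$, because every permutation of the four holes is induced by an orientation-preserving diffeomorphism.

Put
$$W=a^6b^3c^3\,(x_1x_2)^{-1}\in\operatorname{Mod}(S).$$

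## 3. One commutator

**Lemma 2.** *$W$ is a commutator in $\operatorname{Mod}(S)$.*

*Proof.* The pairs of pants bounded by $x_1,a,b$ and by $x_2,a,b$ together form a two-holed torus $T$ with boundary $x_1\cup x_2$. Choose a curve $u\subset T$ meeting each of $a$ and $b$ once. The chain relation [FM, Proposition 4.12] says
$$(aub)^4=x_1x_2. \tag{2}$$
For $s=aub$, the braid relations give $sa=us$ and $su=bs$. Hence $(as)^3=aub\,s^3=s^4$. Put $v=a^2b$. Since $uv=a^{-2}(as)a^2$ and $a$ commutes with $x_1x_2$, we get
$$(uv)^3=x_1x_2. \tag{3}$$

The complement of $T$ is a three-holed torus in which $c$ is nonseparating. In it, choose an arc from $x_1$ to $\partial S$ that misses $c$. Remove a collar of $x_2$ and a neighborhood of the union of $x_1$, the arc and $\partial S$. What remains is a two-holed torus $T'$ in which $c$ is nonseparating. Thus $S$ consists of $T$ and $T'$, joined by an annulus and by a pair of pants containing $\partial S$.

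Choose an orientation-preserving diffeomorphism $T\to T'$ that sends $u$ to $c$ and matches the two ends of the annulus. This map and its inverse $T'\to T$ extend over the annulus and the pair of pants to a mapping class $\varphi$ of $S$.

For $w\in\langle u,v\rangle$ write $w'=\varphi w\varphi^{-1}$. Then $\varphi w'\varphi^{-1}=w$ and $u'=c$, and primed elements commute with unprimed ones. Set
$$A=uv^{-1}\,(u^{-2}v^{-1})',\qquad B=v^2u\,\varphi .$$
Then $BAB^{-1}=v^2u^{-1}v^{-1}u^{-1}v^{-2}\,(uv^{-1})'$ and $A^{-1}=vu^{-1}(vu^2)'$. Therefore
$$[B,A]=v^2u^{-1}v^{-1}u^{-1}v^{-1}u^{-1}\,(u^3)'=v^3(uv)^{-3}c^3 .$$
By (3), this equals $W$. ∎

## 4. Three commutators

**Lemma 3.** *$W=M_1M_2\cdots M_6$ in $\operatorname{Mod}(S)$, where $M_{j+1}$ is conjugate to $M_j^{-1}$ for $j=1,3,5$.*

*Proof.* **The factorization.** By (1), $z_i$ commutes with $x_iy_i$. The fifth power of (1), with the index $i$ omitted, is therefore
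$$(abcd)^5=(xy)^5z^5=x\cdot(yxyxyxyxy)\cdot z^5 .$$
Apply the identity $pwp=p^2\cdot p^{-1}wp$ four times to the palindrome in parentheses. It becomes a product of conjugates of $y^2,x^2,y^2,x^2,y$. The identity $pq=q\cdot q^{-1}pq$ lets us reorder factors at the cost of conjugating them. So
$$(abc\,d_i)^5=x_i\,w_{i1}w_{i2}\cdots w_{i6}, \tag{4}$$
where the $w_{ij}$ are conjugate in $\langle x_i,y_i,z_i\rangle$ to
$$x_i^2,\quad x_i^2,\quad y_i^2,\quad y_i^2,\quad y_i,\quad z_i^5$$
in any order we like. Choose the orders, and define elements $e_j$, by the following table. Put $M_j=w_{1j}w_{2j}e_j$.

| $j$ | $w_{1j}$ conjugate to | $w_{2j}$ conjugate to | $e_j$ | exponents in $M_j$ |
|---|---|---|---|---|
| 1 | $z_1^5$ | $y_2^2$ | $c^{-2}d_2^{-1}$ | $5,\,2,\,-2,\,-1$ |
| 2 | $x_1^2$ | $y_2$ | $c^{-5}a^{-2}$ | $2,\,1,\,-5,\,-2$ |
| 3 | $y_1^2$ | $z_2^5$ | $a^{-2}b^{-1}$ | $2,\,5,\,-2,\,-1$ |
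| 4 | $y_1$ | $x_2^2$ | $d_1^{-5}b^{-2}$ | $1,\,2,\,-5,\,-2$ |
| 5 | $x_1^2$ | $y_2^2$ | $b^{-2}d_2^{-2}$ | $2,\,2,\,-2,\,-2$ |
| 6 | $y_1^2$ | $x_2^2$ | $b^{-2}d_2^{-2}$ | $2,\,2,\,-2,\,-2$ |

Twists in $P_1$ commute with twists in $P_2$, and the $e_j$ commute with both. Moreover,
$$e_1\cdots e_6=a^{-4}b^{-7}c^{-7}d_1^{-5}d_2^{-5}.$$
Multiplying the two equations (4) gives
$$x_1x_2\,M_1\cdots M_6=(abc)^{10}d_1^5d_2^5\;e_1\cdots e_6=a^6b^3c^3 .$$
Thus $M_1\cdots M_6=W$.

**The conjugacies.** Each $M_j$ is a product of powers of twists about four disjoint curves: one inside $P_1$, one inside $P_2$, and two of $a,b,c,d_1,d_2$. We show that all six quadruples have the same topological type.

Work in $H_1(\widehat S;\mathbb Z/2)$. The classes $a,b,c$ are independent, since the union of these curves does not separate. For both values of $i$,
$$d=a+b+c,\qquad x=a+b,\qquad y=b+c,\qquad z=a+c .$$
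Twists in $P_i$ do not change the classes of curves in $P_i$. Since
$$y+z=a+b=c+d,\qquad x+y=a+c=b+d,$$
the four classes in each row sum to zero. They are distinct and nonzero, so any three of them are independent.

Cutting $\widehat S$ along three of the curves therefore gives a six-holed sphere. The fourth curve divides this into two planar pieces. The boundary of either piece gives a relation mod $2$ involving the fourth curve, and hence involving all four. So each piece is a four-holed sphere bounded by one copy of each curve. One piece contains the capping disc.

This description is the same for every row and is symmetric in the four curves. By the change of coordinates principle [FM, §1.3], an element of $\operatorname{Mod}(S)$ carries any one of these quadruples to any other, in any prescribed order. For $j=1,3,5$, the exponents in row $j+1$ are, up to order, the negatives of those in row $j$. Hence $M_{j+1}=F_jM_j^{-1}F_j^{-1}$ for some $F_j\in\operatorname{Mod}(S)$. ∎

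We have $M_jM_{j+1}=[M_j,F_j]$ for $j=1,3,5$, and $[A,B]=W^{-1}$. This gives our relation:
$$[A,B]\,[M_1,F_1]\,[M_3,F_3]\,[M_5,F_5]=1\quad\text{in }\operatorname{Mod}(S). \tag{5}$$

## 5. The signature

Let $\mathcal F$ be the free group on the isotopy classes of nonseparating curves in $\widehat S$. Let $\mathcal R$ be the kernel of the surjection $\mathcal F\to\operatorname{Mod}(\widehat S)$ that sends a curve to its twist.

**Signature formula** (Meyer [Me]; Endo–Nagami [EN, §3]). *There is a homomorphism $I:\mathcal R\to\mathbb Z$, invariant under conjugation by $\mathcal F$, with these properties.*

- *(i) If a product of $m$ commutators lies in $\mathcal R$, its value under $I$ is the signature of the corresponding $\widehat S$-bundle over $\Sigma_m$.*
- *(ii) $I(pqp^{-1}r^{-1})=0$ if the twist about $p$ takes the curve $q$ to the curve $r$.*
- *(iii) A lantern relator $xyz(abcd)^{-1}$ has value $1$. A chain relator $(aub)^4(x_1x_2)^{-1}$ has value $-6$.*

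The sign convention in (i) does not matter here, since reversing the orientation of the base changes the sign of the signature.

**Proposition 4.** *For every $m\ge4$ there is an $S$-bundle $X_m\to\Sigma_m$ with trivial boundary bundle $\partial X_m=\Sigma_m\times S^1$ and with $\sigma(X_m)=4$.*

*Proof.* Append $m-4$ trivial commutators to (5). This relation holds relative to $\partial S$, so it defines an $S$-bundle $X_m$ with trivial boundary bundle. Capping with $\Sigma_m\times D^2$, which has signature zero, gives an $\widehat S$-bundle. By Novikov additivity it has the same signature as $X_m$.

We derived (5) from ten lantern relations and one chain relation, so the signature is $10-6=4$. To check this count and its signs, let $\Gamma$ be the quotient of $\mathcal F$ by the relators in (ii). In $\Gamma$ we have $wqw^{-1}=w(q)$ for every element $w$ and every curve $q$. Hence disjoint twists commute, the braid relations hold, and the image of $\mathcal R$ is central. The map $I$ descends to this image.

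All curves in §§3–4 are nonseparating in $\widehat S$. In $\Gamma$, equations (1) and (2) read
$$x_iy_iz_i=L_i\,abc\,d_i,\qquad (aub)^4=K\,x_1x_2,$$
where $L_i$ and $K$ are central, $I(L_i)=1$ and $I(K)=-6$. Lift $\varphi$ and the $F_j$ arbitrarily to $\Gamma$. Every other step of §§3–4 holds in $\Gamma$, and we obtain
$$[B,A]=K^{-1}W,\qquad M_1\cdots M_6=L_1^5L_2^5\,W .$$
So the left side of (5) equals $KL_1^5L_2^5$ in $\Gamma$. Its value under $I$ is $-6+5+5=4$. ∎

## 6. Proof of Theorem 1

Put $n=3$ if $h=2$, $n=2$ if $h=3$, and $n=1$ if $h\ge4$. The hypothesis on $g$ says that $k=g-3n\ge0$. In each case $m=n(h-1)+1$ is at least $4$.

Choose a smooth map $f:\Sigma_h\to S^1\subset\mathbb C$ that is surjective on fundamental groups. Identify $\mathbb C$ with an open disc in $\Sigma_k$, and set
$$C=\{(p,w)\in\Sigma_h\times\mathbb C:\ w^n=f(p)\}\subset\Sigma_h\times\Sigma_k .$$
This is a connected $n$-fold unbranched cover of $\Sigma_h$, so we may identify it with $\Sigma_m$ as an oriented surface. For small $\varepsilon>0$,
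$$N=\{(p,w+\zeta):\ (p,w)\in C,\ |\zeta|\le\varepsilon\}\cong C\times D^2$$
is a tubular neighborhood of $C$. It meets each fiber $\{p\}\times\Sigma_k$ in $n$ disjoint discs.

Replace $N$ by the manifold $X_m$ of Proposition 4, using the orientation-preserving identification $\partial X_m=C\times S^1=\partial N$:
$$Y=\bigl((\Sigma_h\times\Sigma_k)\setminus\operatorname{int}N\bigr)\cup X_m .$$
The projection of the first piece to $\Sigma_h$ and the composite $X_m\to C\to\Sigma_h$ are fiber bundles, and they agree on the common boundary. So $Y$ is a smooth bundle over $\Sigma_h$. Its fiber is $\Sigma_k$ with $n$ discs replaced by copies of $S$, which is a connected surface of genus $k+3n=g$. By Novikov additivity,
$$\sigma(Y)=\sigma(\Sigma_h\times\Sigma_k)-\sigma(N)+\sigma(X_m)=0-0+4=4 .$$

Finally, Thurston [T] showed that an oriented surface bundle over a closed oriented surface is symplectic, compatibly with its orientation, if the fiber is nonzero in real homology. That holds here, because the Euler class of the vertical tangent bundle takes the value $2-2g\neq0$ on the fiber. ∎
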